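# A short proof of the product formula for the $c$-function of a non-compactly causal symmetric space

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper gives a short proof of the product formula of Krötz and Ólafsson [KÓ02a, Th. III.5] for the $c$-function of a non-compactly causal symmetric space $G/H$. This function goes back to Oshima and Sekiguchi [OS80], and it governs the asymptotics of the spherical functions on $G/H$. Faraut, Hilgert and Ólafsson [FHÓ94] factored it as $c=c_0c_\Omega$. The factor $c_0$ belongs to a Riemannian symmetric space and is given by the Gindikin–Karpelevich formula [GK62]. The other factor is an integral
$$c_\Omega(\lambda)=\int_\Omega a_H(\exp X)^{-(\lambda+\rho)}\,dX$$
over a real bounded symmetric domain $\Omega$. The theorem determines where this integral converges and evaluates it as a product of Beta functions, one for each positive non-compact root (cf. Theorem III.3).

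Faraut [Fa95] proved the formula for spaces of Cayley type, and Graczyk [Gr97] for $\mathrm{Sl}(n,\mathbb R)/\mathrm{SO}(p,q)$. The general proof in [KÓ02a] follows Gindikin and Karpelevich in integrating out one root at a time. Its main difficulty is to show that each root component of a point of $\Omega$ lies in the corresponding domain of rank one [KÓ02a, Th. II.5, Th. II.7]. That step uses restrictions of roots to the span of a strongly orthogonal system, signatures, contraction semigroups, separate arguments for long and short roots, and Matsuki's orbit theorem. The survey [KÓ02b] explains it only in an example, because of the structure theory it requires.

We keep the idea of integrating out one root at a time, and simplify the proof in two ways. First, the difficult step is replaced by a single inequality. Like [KÓ02a], we start from the classical description of $\Omega$ by the norm of the operator $\operatorname{ad}(X+\tau X)$. Applying this operator to a coroot gives the required bound at once (cf. Theorem II.1). Second, the induction takes place in the vector space containing $\Omega$, where each step is a triangular substitution. Compact roots are never integrated out, and the exact domain of convergence comes from the same computation. So the proof also dispenses with the splitting $c=c_0c_\Omega$, the Riemannian product formula, the rank one formula of [FHÓ94], and the continuation argument for Laplace transforms.

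That the non-compact roots may be treated first was noted in [KÓ02a, Lemma III.6]. Related changes of variables occur in Lu's coordinates on Schubert cells [Lu96] and in the root subgroup factorization of Caine and Pickrell [CP15] for Hermitian groups. In Remark II.5 we adapt an argument from [CP15] to show that even the norm description of $\Omega$ can be replaced by the fact that $\Omega$ is connected.

## I. Notation for non-compactly causal symmetric spaces

This section fixes the setting and an ordering of the non-compact roots. The background material can be found in [HiÓl96].

### The Lie algebra

Let $\mathfrak g$ be a simple real Lie algebra with a non-trivial involution $\tau$ and a Cartan involution $\theta$ commuting with $\tau$. Their eigenspace decompositions are $\mathfrak g=\mathfrak h+\mathfrak q$ and $\mathfrak g=\mathfrak k+\mathfrak p$. We assume that $(\mathfrak g,\tau)$ is *non-compactly causal*: some non-zero $X_0\in\mathfrak q\cap\mathfrak p$ centralizes $\mathfrak h\cap\mathfrak k$. After rescaling, $\operatorname{ad}X_0$ has the eigenvalues $0,\pm1$. One has $\tau=\theta$ on its kernel and $\tau=-\theta$ on the other two eigenspaces.

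A maximal abelian subspace $\mathfrak a$ of $\mathfrak q\cap\mathfrak p$ contains $X_0$ and is maximal abelian in $\mathfrak p$. Let $\Delta$ be the set of roots of $\mathfrak a$ in $\mathfrak g$. For $\alpha\in\Delta$ let $m_\alpha:=\dim\mathfrak g^\alpha$, and let $H_\alpha\in\mathfrak a$ be the coroot, so that $\alpha(H_\alpha)=2$. Fix any positive system $\Delta^+$ containing
$$\Delta_n^+:=\{\alpha\in\Delta:\alpha(X_0)=1\},$$
and put
$$\rho:=\frac12\sum_{\alpha\in\Delta^+}m_\alpha\alpha,\qquad \mathfrak n:=\bigoplus_{\alpha\in\Delta^+}\mathfrak g^\alpha,\qquad \mathfrak n_n^-:=\bigoplus_{\alpha\in\Delta_n^+}\mathfrak g^{-\alpha}.$$
The space $\mathfrak n_n^-$ is the $(-1)$-eigenspace of $\operatorname{ad}X_0$, so it is abelian.

We equip $\mathfrak g$ with the inner product $\langle X,X'\rangle:=-\operatorname{tr}(\operatorname{ad}X\operatorname{ad}\theta X')$, and write $\|\cdot\|$ for its norm and for the operator norm. The root spaces are mutually orthogonal, and $\tau$ maps $\mathfrak g^{-\alpha}$ isometrically onto $\mathfrak g^\alpha$. For $\alpha\in\Delta_n^+$ we rescale the norm on $\mathfrak g^{-\alpha}$ by
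$$|x|:=\sqrt2\,\|x\|/\|H_\alpha\|.$$
For $x\in\mathfrak g^{-\alpha}$ the bracket $[\tau x,x]=[x,\theta x]$ lies in $\mathfrak a$, and its inner product with $Z\in\mathfrak a$ is $\alpha(Z)\|x\|^2$. Therefore
$$[\tau x,x]=|x|^2H_\alpha.\tag{1.1}$$

Choose $Y$ in the open positive chamber of $\mathfrak a$ at which the roots in $\Delta_n^+$ take distinct values. Number these roots so that
$$\beta_1(Y)<\beta_2(Y)<\dots<\beta_d(Y),$$
and set $V_k:=\mathfrak g^{-\beta_1}\oplus\dots\oplus\mathfrak g^{-\beta_k}$. Thus $V_0=\{0\}$ and $V_d=\mathfrak n_n^-$.

**Lemma I.1.** *For $\beta=\beta_k$ one has $\sum_{j<k}m_{\beta_j}\beta_j(H_\beta)=\rho(H_\beta)-m_\beta$.*

**Proof.** Let $Z:=Y-\beta(Y)X_0$. The roots positive at $Z$ are obtained from $\Delta^+$ by deleting $\beta$ and changing the signs of $\beta_1,\dots,\beta_{k-1}$. Their sum, with multiplicities, is
$$2\rho-m_\beta\beta-2\sum_{j<k}m_{\beta_j}\beta_j.$$
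Since $\beta(Z)=0$, the reflection in $\beta$ fixes $Z$, and hence fixes this sum. So the sum vanishes on $H_\beta$. ∎

### The group

Let $G$ be the analytic subgroup with Lie algebra $\mathfrak g$ in the simply connected complex group $G_{\mathbb C}$. Put $H:=G^\tau$, $A:=\exp\mathfrak a$ and $N:=\exp\mathfrak n$. Multiplication maps $H\times A\times N$ diffeomorphically onto the open set $HAN$, and $a_H(g)$ denotes the $A$-component of $g\in HAN$. The *real bounded symmetric domain* of $G/H$ is
$$\Omega:=\{X\in\mathfrak n_n^-:\exp X\in HAN\}.$$
It is the set of real points in the Harish-Chandra realization of the Hermitian symmetric space of $\mathfrak h+i\mathfrak q$. Hermann's convexity theorem (cf. [Wo72] and [HiÓl96, Ch. 5]) describes it as
$$\Omega=\{X\in\mathfrak n_n^-:\|\operatorname{ad}(X+\tau X)\|<2\}.\tag{1.2}$$
The bound $1$ printed in [KÓ02a, (2.1)] is the one for the real part $\frac12(X+\tau X)$. For instance, in $\mathfrak{sl}(2,\mathbb R)$ the element $X=\left(\begin{smallmatrix}0&0\\t&0\end{smallmatrix}\right)$ lies in $\Omega$ exactly when $|t|<1$, while $\operatorname{ad}(X+\tau X)$ has the eigenvalues $0,\pm2t$.

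## II. The root components of the domain $\Omega$

We begin with the bound on which the rank one reduction depends.

**Theorem II.1.** *Let $X=\sum_{\gamma\in\Delta_n^+}X_\gamma\in\Omega$, with $X_\gamma\in\mathfrak g^{-\gamma}$. Then $|X_\alpha|<1$ for every $\alpha\in\Delta_n^+$.*

**Proof.** The summands in
$$[X+\tau X,H_\alpha]=\sum_{\gamma\in\Delta_n^+}\gamma(H_\alpha)(X_\gamma-\tau X_\gamma)$$
are mutually orthogonal, and the one with $\gamma=\alpha$ has length $2\sqrt2\,\|X_\alpha\|=2|X_\alpha|\,\|H_\alpha\|$. By (1.2), the whole sum has length less than $2\|H_\alpha\|$. ∎

### Splitting off one root

For $\alpha\in\Delta_n^+$ and $x\in\mathfrak g^{-\alpha}$ with $|x|<1$, put
$$a_x:=\exp\big(\tfrac12\log(1-|x|^2)\,H_\alpha\big)\in A.$$

**Lemma II.2.** *For such $x$ one has $\exp x\in H\exp(-\tau x)\,a_x$.*

**Proof.** We may assume $t:=|x|>0$. By (1.1), $(H_\alpha,\tau x/t,x/t)$ is an $\mathfrak{sl}_2$-triple. As $G\subseteq G_{\mathbb C}$, it defines a homomorphism $\mathrm{Sl}(2,\mathbb R)\to G$. Apply this homomorphism to the identity
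$$\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1/r&t/r\\t/r&1/r\end{pmatrix}\begin{pmatrix}1&-t\\0&1\end{pmatrix}\begin{pmatrix}r&0\\0&1/r\end{pmatrix},\qquad r:=\sqrt{1-t^2}.$$
The first factor is sent into $\exp\mathbb R(x+\tau x)\subseteq H$, the second to $\exp(-\tau x)$, and the third to $a_x$. ∎

The next lemma moves the factor $\exp(-\tau x)$ to the right. Up to sign conventions, the map in it is the quasi-inverse of Jordan theory [Lo77]. We construct it directly.

**Lemma II.3.** *For $y\in\mathfrak g^{\beta_k}$ there is a diffeomorphism $T_y$ of $V_{k-1}$, with Jacobian determinant $1$, such that*
$$\exp(y)\exp(X)\in\exp(T_yX)\,N\qquad(X\in V_{k-1}).$$

**Proof.** Let $i,j<k$. Since $(\beta_k-\beta_i)(Y)>0$, we have $[y,\mathfrak g^{-\beta_i}]\subseteq\mathfrak n$. The space $[[y,\mathfrak g^{-\beta_i}],\mathfrak g^{-\beta_j}]$ lies in $\mathfrak n_n^-$. If it is non-zero, it lies in $\mathfrak g^{-\beta_l}$ with $\beta_l=\beta_i+\beta_j-\beta_k$, and evaluation at $Y$ gives $l<\min(i,j)$. Hence
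$$X'(t)=\tfrac12\big[[y,X(t)],X(t)\big],\qquad X(0)=X,$$
is a differential equation in $V_{k-1}$ in which the derivative of each component depends only on the components of larger index. Successive integration solves it for all $t\in\mathbb R$, by polynomials in $(t,y,X)$. The time one map $T_y:X\mapsto X(1)$ has inverse $T_{-y}$, and its Jacobian matrix is triangular with ones on the diagonal.

Now put $n(t):=\exp(-X(t))\exp(ty)\exp(X)$. Since $\mathfrak n_n^-$ is abelian and $(\operatorname{ad}X(t))^3y=0$,
$$n'(t)n(t)^{-1}=-X'(t)+e^{-\operatorname{ad}X(t)}y=y+[y,X(t)]\in\mathfrak n.$$
As $n(0)=\mathbf 1$, it follows that $n(1)\in N$. ∎

**Proposition II.4.** *Let $\beta=\beta_k$ and $x\in\mathfrak g^{-\beta}$ with $|x|<1$. Then $S_x:=T_{-\tau x}\circ\operatorname{Ad}(a_x)$ is a diffeomorphism of $V_{k-1}$ with constant Jacobian determinant $(1-|x|^2)^{(m_\beta-\rho(H_\beta))/2}$, and*
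$$\exp(x+X)\in H\exp(S_xX)\,a_xN\qquad(X\in V_{k-1}).\tag{2.1}$$

**Proof.** On $\mathfrak g^{-\beta_j}$ the map $\operatorname{Ad}(a_x)$ is the scalar $(1-|x|^2)^{-\beta_j(H_\beta)/2}$. So Lemmas I.1 and II.3 give the determinant. By Lemmas II.2 and II.3,
$$\exp(x+X)=\exp(x)\exp(X)\in H\exp(-\tau x)\exp(\operatorname{Ad}(a_x)X)\,a_x\subseteq H\exp(S_xX)\,Na_x,$$
and $Na_x=a_xN$. ∎

**Remark II.5.** This remark is not needed in the sequel. Section III uses Theorem II.1 only for the last component of a point of $\Omega\cap V_k$. That case also follows from the connectedness of $\Omega$, without (1.2), by an open and closed argument like the one in [CP15].

Let $U_k$ be the open unit ball of $\mathfrak g^{-\beta_k}$. Define $D_0:=\{0\}$ and
$$D_k:=\{x+X: x\in U_k,\ X\in V_{k-1},\ S_xX\in D_{k-1}\}.$$
The map $(x,X)\mapsto(x,S_xX)$ is a homeomorphism of $U_k\times V_{k-1}$. So $D_d$ is open in $\mathfrak n_n^-$ and is parametrized homeomorphically by $(x_1,\dots,x_d)\in U_1\times\dots\times U_d$. By (2.1), $D_d\subseteq\Omega$, and on $D_d$
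$$\psi(X):=e^{\rho(\log a_H(\exp X))}=\prod_{k=1}^d(1-|x_k|^2)^{\rho(H_{\beta_k})/2}.$$
All exponents are positive, so $\{X\in D_d:\psi(X)\ge\varepsilon\}$ is compact for every $\varepsilon>0$. Since $\psi$ is continuous and positive on $\Omega$, the set $D_d$ is closed in $\Omega$. Hence $D_d=\Omega$. Finally, $S_0=\mathrm{id}$ gives $\Omega\cap V_k=D_k\subseteq U_k+V_{k-1}$. ∎

## III. The product formula

Let $dx$ be the Lebesgue measure of the Euclidean space $(\mathfrak g^{-\alpha},|\cdot|)$, and give each $V_k$ the product measure $dX$. For $k=d$ this is a Haar measure on the abelian group $\exp\mathfrak n_n^-$. Any other normalization changes only the constant $\kappa$ below.

**Definition III.1.** For $\lambda\in\mathfrak a_{\mathbb C}^*$ and $X\in\mathfrak n_n^-$ put
$$f_\lambda(X):=\begin{cases}e^{-(\lambda+\rho)(\log a_H(\exp X))}&\text{if }X\in\Omega,\\ 0&\text{otherwise,}\end{cases}\qquad I_k(\lambda):=\int_{V_k}f_\lambda(X)\,dX.$$
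In particular $I_0=1$. The *$c$-function of $\Omega$* is $c_\Omega:=I_d$, and $\mathcal E_\Omega$ is the set of $\lambda$ for which this integral converges absolutely. For $\alpha\in\Delta_n^+$ put
$$b_\alpha(\lambda):=\int_{x\in\mathfrak g^{-\alpha},\,|x|<1}(1-|x|^2)^{-(\lambda(H_\alpha)+m_\alpha)/2}\,dx.$$
For real $\lambda$, all these integrals have a value in $(0,\infty]$.

**Proposition III.2.** *For $1\le k\le d$ one has*
$$I_k(\lambda)=b_{\beta_k}(\lambda)\,I_{k-1}(\lambda).$$
*This holds in $(0,\infty]$ for every real $\lambda$, and with absolutely convergent integrals for every complex $\lambda$ with $I_k(\operatorname{Re}\lambda)<\infty$.*

**Proof.** Let $\beta:=\beta_k$, and first let $\lambda$ be real. By Tonelli's theorem and Theorem II.1,
$$I_k(\lambda)=\int_{x\in\mathfrak g^{-\beta},\,|x|<1}\ \int_{V_{k-1}}f_\lambda(x+X)\,dX\,dx.$$
Fix $x$ with $|x|<1$. By (2.1), $x+X\in\Omega$ if and only if $S_xX\in\Omega$, and
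$$f_\lambda(x+X)=(1-|x|^2)^{-(\lambda+\rho)(H_\beta)/2}f_\lambda(S_xX).$$
By Proposition II.4, the substitution $X\mapsto S_xX$ turns the inner integral into
$$(1-|x|^2)^{-(\lambda+\rho)(H_\beta)/2}\,(1-|x|^2)^{(\rho(H_\beta)-m_\beta)/2}\,I_{k-1}(\lambda).$$
The terms in $\rho$ cancel, and integration over $x$ gives the assertion. For complex $\lambda$ we have $|f_\lambda|=f_{\operatorname{Re}\lambda}$, so the real case and Fubini's theorem justify the same computation. ∎

**Theorem III.3.** (The product formula of Krötz and Ólafsson) *The domain of convergence of $c_\Omega$ is*
$$\mathcal E_\Omega=\{\lambda\in\mathfrak a_{\mathbb C}^*:\operatorname{Re}\lambda(H_\alpha)<2-m_\alpha\text{ for all }\alpha\in\Delta_n^+\}.$$
*On this set, with $B$ the Beta function,*
$$c_\Omega(\lambda)=\kappa\prod_{\alpha\in\Delta_n^+}B\Big(\frac{m_\alpha}2,\,-\frac{\lambda(H_\alpha)}2-\frac{m_\alpha}2+1\Big),\qquad \kappa=\prod_{\alpha\in\Delta_n^+}\frac{\pi^{m_\alpha/2}}{\Gamma(m_\alpha/2)}.$$

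**Proof.** Polar coordinates and the substitution $u=|x|^2$ give
$$b_\alpha(\lambda)=\frac{\pi^{m_\alpha/2}}{\Gamma(m_\alpha/2)}\int_0^1u^{m_\alpha/2-1}(1-u)^{-(\lambda(H_\alpha)+m_\alpha)/2}\,du.$$
This integral converges absolutely if and only if $\operatorname{Re}\lambda(H_\alpha)<2-m_\alpha$, and it then equals the Beta function in the statement.

By Proposition III.2, $I_k(\operatorname{Re}\lambda)=\prod_{j\le k}b_{\beta_j}(\operatorname{Re}\lambda)$ in $(0,\infty]$. For $k=d$ this product is finite exactly when all its factors are, which determines $\mathcal E_\Omega$. For $\lambda\in\mathcal E_\Omega$ every $I_k(\operatorname{Re}\lambda)$ is finite, so Proposition III.2 gives $c_\Omega(\lambda)=\prod_{\alpha\in\Delta_n^+}b_\alpha(\lambda)$. ∎

**Remark III.4.** The full $c$-function of $G/H$ converges exactly where both $c_0$ and $c_\Omega$ do, and there it equals $c_0c_\Omega$ [FHÓ94, Lemma 9.2]. Theorem III.3 and the Gindikin–Karpelevich formula for $c_0$ (cf. [Hel84, Ch. IV]) therefore express it as a product over all of $\Delta^+$. ∎
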